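\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\numberwithin{equation}{section}

\newtheorem{maintheorem}{Theorem}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\M}{\mathcal M_\Delta}
\newcommand{\vfi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Leb}{\operatorname{Leb}}

\title{A short proof of the large deviations bound for semiflows
over a non-uniformly expanding base}
\author{Claude}
\date{Autonomous unpublished manuscript}

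\begin{document}
\maketitle

\noindent\textbf{Mathematics Subject Classification:}
Primary: 37D25; Secondary: 37D35, 37C40, 60F10.

\begin{abstract}
We give a short, self-contained proof of Ara\'ujo's exponential large
deviation bound for suspension semiflows with logarithmic roof over a
non-uniformly expanding map with singularities. The volume estimate comes
from the change of variables formula with one explicit weight, and
expansion is used only to find one repelling periodic orbit. No distortion
estimate, covering lemma or Lyapunov exponent is involved. The proof needs
only a $C^1$ base map and one of the four original conditions on the
singular set.
\end{abstract}

\section{Introduction}

A physical measure predicts the time averages of a positive volume set of
orbits. Large deviation bounds estimate the volume of the set of points for
which this prediction is still wrong, by a fixed amount, at a large finite
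time. For uniformly hyperbolic attractors this volume decays exponentially,
by the work of Kifer \cite{Ki} and Young \cite{Yo}.

Flows of Lorenz type fall outside that theory. They are modeled by
suspensions whose base map has singularities and whose roof function is
unbounded. Ara\'ujo \cite{Ar} obtained an exponential bound for such
suspensions when the base is non-uniformly expanding, has exponentially slow
recurrence to the singular set, and has a unique equilibrium state. His proof
reduces the problem to a large deviation theorem for maps, due to Ara\'ujo
and Pacifico \cite{AP}, where most of the work lies.

Here we prove the whole result, including the bound for the base map, by a
shorter route. We use no statement from \cite{Ar} or \cite{AP}. From ergodic
theory we need only three textbook properties of entropy, listed in
Subsection~\ref{sec:facts}.

\subsection{Statement of the results}

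Let $M$ be a compact Riemannian manifold without boundary, of dimension
$m\ge1$, with distance $\dist$ and normalized volume $\Leb$. (Distinct
components, if any, are placed at a large finite distance.) Let
$\cS\subset M$ be a closed set of zero volume and let
$f:M\setminus\cS\to M$ be a $C^1$ local diffeomorphism. If
$\cS\ne\emptyset$ we assume throughout that, for some $B>1$ and $\beta>0$,
\begin{equation}\tag{S1}\label{S1}
 \|Df(x)\|,\ \|Df(x)^{-1}\|\le B\dist(x,\cS)^{-\beta}
 \qquad\text{for all }x\notin\cS .
\end{equation}
Preimages of null sets under a local diffeomorphism are null. So the set
$M_0$ of points whose orbit avoids $\cS$ has full volume. Birkhoff sums
$S_n\vfi=\sum_{j=0}^{n-1}\vfi\circ f^j$ are always taken on $M_0$. We write
$\eta(\vfi)=\int\vfi\,d\eta$ and $J=|\det Df|$.

Fix $\rho_0\in(0,1/2]$ smaller than the injectivity and convexity radii of
$M$. For $0<\delta<\rho_0$ put
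\[
 d(x)=\min\{\rho_0,\dist(x,\cS)\},\qquad
 \Delta=-\log d\in[\log2,+\infty],\qquad
 \Delta_\delta=\Delta\cdot\chi_{\{d<\delta\}},
\]
with $d\equiv\rho_0$ if $\cS=\emptyset$. A function
$\vfi:M\setminus\cS\to\RR$ has \emph{logarithmic growth} if
$|\vfi|\le K\Delta$ for some constant $K$. For continuous $\vfi$ this is a
restriction only near $\cS$. A sequence of Borel sets $A_n$ is
\emph{exponentially small} if $\limsup_n\frac1n\log\Leb(A_n)<0$.

The dynamical hypotheses are the following.
\begin{itemize}
\item[(H1)] \emph{Non-uniform expansion.} There is $c>0$ such that
$\limsup_n\frac1nS_n\log\|Df^{-1}\|\le-c$ Lebesgue almost everywhere, where
$Df^{-1}$ stands for $x\mapsto Df(x)^{-1}$.
\item[(H2)] \emph{Exponentially slow recurrence.} For each $\epsilon>0$
there is $\delta\in(0,\rho_0)$ such that the sets
$\{S_n\Delta_\delta>\epsilon n\}$ are exponentially small.
\item[(H3)] \emph{Unique equilibrium state.} Let $\EE$ be the set of all
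invariant probability measures $\eta$ with $\eta(\cS)=0$ that satisfy the
Entropy Formula $h_\eta(f)=\eta(\log J)$. Then $\EE=\{\mu\}$, with $\mu$
absolutely continuous.
\end{itemize}

Let $r:M\setminus\cS\to(0,+\infty)$ be continuous with logarithmic growth,
and let $M_r=\{(x,s):x\notin\cS,\ 0\le s<r(x)\}\subset M\times\RR$. The
suspension semiflow is
\[
 X^t(x,s)=\big(f^n(x),\,s+t-S_nr(x)\big)
 \quad\text{when}\quad S_nr(x)\le s+t<S_{n+1}r(x).
\]
Let $\lambda$ and $\nu$ be the normalized restrictions to $M_r$ of
$\Leb\times ds$ and $\mu\times ds$. We check in Section~\ref{sec:flow} that
both restrictions are finite and that $\lambda$-almost every orbit is
defined for all $t\ge0$.

\begin{maintheorem}\label{thm:main}
Assume \textup{(H1)--(H3)} and let $r$ be as above. For every bounded
continuous $\psi:M_r\to\RR$ and every $\epsilon>0$,
\[
 \limsup_{T\to\infty}\frac1T\log\lambda\Big\{z\in M_r:
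 \Big|\frac1T\int_0^T\psi\big(X^t(z)\big)\,dt-\nu(\psi)\Big|>\epsilon
 \Big\}<0 .
\]
\end{maintheorem}

This contains the main theorem of \cite{Ar}. Hypothesis (H3) is a standing
assumption there. The recurrence condition there uses a smooth truncation
which dominates $\Delta_\delta$, so it implies (H2). Continuity of $r$ and
boundedness of $\psi$ are left implicit in the statement in \cite{Ar} and are
assumed in its proof \cite[Sections 4.1 and 4.2]{Ar}. For unbounded $\psi$
the integral $\nu(\psi)$ need not even exist.

Several assumptions of \cite{Ar} are not needed here: H\"older continuity of
$Df$, the distortion conditions (S2) and (S3), the volume condition (S4), the
restriction $\beta<1$, and a positive lower bound for $r$.

\subsection{Escape rates}

As in \cite{Ar}, the theorem bounds the volume of the orbits that stay in a
given set.

\begin{maincorollary}
In the setting of Theorem~\ref{thm:main}, if $K\subset M_r$ is closed and
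$\nu(K)<1$, then
\[
 \limsup_{T\to\infty}\frac1T\log
 \lambda\{z\in K: X^t(z)\in K\text{ for }0<t<T\}<0 .
\]
\end{maincorollary}

Indeed, $\psi=\max\{0,1-j\dist(\cdot,K)\}$ satisfies $\nu(\psi)<1$ for large
$j$, while its time average along these orbits is $1$.

\subsection{Comments and organization of the paper}

The proof in \cite{AP,Ar} uses positive frequency of hyperbolic times,
bounded distortion, a covering lemma by hyperbolic preballs, entropy
estimates for limits of discrete measures, and an extension of Ruelle's
inequality to maps with singularities. The passage to the semiflow then sums
over the possible numbers of returns to the base. The later work of Ara\'ujo,
Souza and Trindade \cite{AST} follows the same general path. It also corrects
the verification of (H2) for Lorenz maps, a separate question which we do not
treat.

Our proof rests on three observations.
\begin{enumerate}
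\item If the values of a weight $g\ge0$ add up to at most $e^\delta$ on each
fiber of $f$, then $\int e^{S_n\log(gJ)}\,d\Leb\le e^{\delta n}$. Taking for
$g$ essentially a conditional probability, we find that sets which are not
exponentially small produce an invariant measure $\eta$ with
$h_\eta(f)\ge\eta(\log J)$. This uses no expansion.
\item A repelling periodic orbit satisfies the opposite strict inequality.
Some convex combination of it with $\eta$ therefore lies in $\EE$, and this
forces $\eta=\mu$. Here it matters that $\EE$ is defined, as in \cite{Ar},
among all invariant measures and not only the ergodic ones.
\item The flow integral up to time $T$ can be compared with a Birkhoff sum of
length $\lfloor T/\mu(r)\rfloor$, the same for all points.
\end{enumerate}

The ingredients have clear precedents. The inequality in the first step is a
variant of Ruelle's positivity of entropy production \cite{Ru96}. The
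underlying semicontinuity was extended to smooth maps with critical points by
Liao and Wang \cite{LW}, under a uniform integrability condition like
\eqref{eq:ui} below. Our weight is an approximate $g$-function in the sense
of Keane \cite{Ke}, used like the test functions of Donsker and Varadhan
\cite{DV}. An abstract upper bound through transfer operators is the entropy
statistic theorem of \cite{ABL}. Our limit measures are close to the
weak-SRB-like measures of Catsigeras, Cerminara and Enrich, studied for $C^1$
non-uniformly expanding maps without singularities in \cite{AS}. The periodic
orbit comes from the usual closing argument (compare \cite{Ol}), with a
rudimentary form of the hyperbolic times of \cite{ABV} along one orbit.
Lemma~\ref{le:finite} is the elementary counting step of \cite{Ru78}. As in
\cite{Ar}, we truncate unbounded observables and integrate $\psi$ along the
fibers of $M_r$.

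Section~\ref{sec:prelim} contains two lemmas on inverse branches and the
facts about entropy. Section~\ref{sec:base} proves the bound for $f$, and
Section~\ref{sec:flow} deduces Theorem~\ref{thm:main}. The identification
$\eta=\mu$ is proved in Section~\ref{sec:formula}, which depends only on
Section~\ref{sec:prelim}.

\section{Inverse branches and entropy}\label{sec:prelim}

Since $d\le1/2$, constants can be absorbed into powers of $d$. Thus
\eqref{S1}, or compactness if $\cS=\emptyset$, gives $b\ge1$ such that for
all $x\notin\cS$
\begin{equation}\label{eq:b}
 \|Df\|,\ \|Df^{-1}\|\le d(x)^{-b}
 \quad\text{on the closed ball }\overline B\big(x,d(x)/2\big).
\end{equation}
In particular $\log J$ has logarithmic growth. By compactness there is also
$C_0$ with
\begin{equation}\label{eq:vol}
 C_0^{-1}\min\{s,1\}^m\le\Leb B(x,s)\le C_0s^m
 \qquad\text{for all }x\in M,\ s>0 .
\end{equation}

\subsection{Inverse branches near the singular set}

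An \emph{inverse branch at $x$ of radius $s$} is a $C^1$ map
$G:B(f(x),s)\to M\setminus\cS$ with $f\circ G=\mathrm{id}$ and $G(f(x))=x$.
The next lemma is Hadamard's path lifting argument.

\begin{lemma}\label{le:branch}
Let $0<s\le\rho_0$ and $L>0$. Suppose that $\overline B(x,Ls)$ misses $\cS$
and that $\|Df^{-1}\|\le L$ on this ball. Then there is an $L$-Lipschitz
inverse branch at $x$ of radius $s$. In particular, at every $x\notin\cS$
there is a $d(x)^{-b}$-Lipschitz inverse branch of radius $d(x)^{b+2}$.
\end{lemma}

\begin{proof}
For $z\in B(f(x),s)$, parametrize the minimizing geodesic from $f(x)$ to $z$
by $[0,1]$ and lift it through $f$, starting at $x$. While the lift lies in
$B(x,Ls)$ its speed is at most $v=L\dist(f(x),z)<Ls$. So it is Lipschitz and
stays in the compact set $\overline B(x,v)\subset M\setminus\cS$. Hence it
extends to all of $[0,1]$. Let $G(z)$ be its endpoint.

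The lift is obtained from finitely many local inverses of $f$, and the same
inverses lift all nearby geodesics. So near $z$ the map $G$ is a local inverse
of $f$. Thus $G$ is $C^1$ with $\|DG\|\le L$, and it is $L$-Lipschitz because
its domain is convex. The last assertion follows from \eqref{eq:b}, since
$d^{-b}d^{b+2}\le d/2$.
\end{proof}

A point may have infinitely many preimages, but they are well separated.
Sums over $f(y)=x$ always run over $y\in M\setminus\cS$.

\begin{lemma}\label{le:fiber}
There is $a>0$ such that
\begin{enumerate}
\item $\dist(y,y')\ge d(y)^a$ whenever $y,y'\notin\cS$ are distinct and
$f(y)=f(y')$;
\item $\sum_{f(y)=x}d(y)^a\le1$ for every $x\in M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $f(y)=f(y')$ and $\dist(y,y')<d(y)^{2b+2}$. Let $\gamma$ be a
minimizing geodesic from $y$ to $y'$. By \eqref{eq:b} the curve
$f\circ\gamma$ has length less than $d(y)^{b+2}$, so it lies in the domain of
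the branch $G$ at $y$ given by Lemma~\ref{le:branch}. Both $\gamma$ and
$G\circ f\circ\gamma$ lift this curve starting from $y$, so they coincide.
Hence $y'=G(f(y'))=G(f(y))=y$. This proves item 1 for any $a\ge2b+2$.

It also shows that the balls $B(y,d(y)^{2b+2}/2)$ with $f(y)=x$ are pairwise
disjoint. If $a$ is large enough, each has volume at least $d(y)^a$ by
\eqref{eq:vol}. Item 2 follows from $\Leb(M)=1$.
\end{proof}

\subsection{Standard properties of entropy}\label{sec:facts}

Extend $f$ to a Borel map of $M$ by giving it a constant value on $\cS$. Let
$\M$ be the convex set of invariant probability measures $\eta$ with
$\eta(\Delta)<\infty$. These measures give no mass to $\cS$ and integrate
$\log J$. For finite Borel partitions we use the following facts; see
\cite[Chapter 4 and Theorems 8.1, 8.3]{Wa}.
\begin{itemize}
\item[(E1)] $h_\eta(f,\cQ)=\lim_{q\to\infty}
H_\eta\big(\cQ\mid\bigvee_{j=1}^qf^{-j}\cQ\big)$, and
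$h_\eta(f,\cQ)\le H_\eta(f^{-1}\cQ\mid\cQ)$.
\item[(E2)] If $\diam\cQ_k\to0$, then $h_\eta(f,\cQ_k)\to h_\eta(f)$.
\item[(E3)] The map $\eta\mapsto h_\eta(f)$ is affine.
\end{itemize}
None of these requires $f$ to be continuous. Both parts of (E1) follow from
the chain rule. Property (E2) follows from
$h_\eta(f,\cP)\le h_\eta(f,\cQ_k)+H_\eta(\cP\mid\cQ_k)$ and
$H_\eta(\cP\mid\cQ_k)\to0$. Property (E3) holds because
$\eta\mapsto H_\eta(\cP)$ is affine on segments up to an error of at most
$\log2$.

\section{Large deviations for the base transformation}\label{sec:base}

The goal of this section is the discrete time version of
Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:base}
Assume \textup{(H1)--(H3)}. Then $\mu(\Delta)<\infty$. Moreover, for every
continuous $\vfi:M\setminus\cS\to\RR$ with logarithmic growth and every
$\omega>0$, the sets $\{|S_n\vfi-n\mu(\vfi)|>\omega n\}$ are exponentially
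small.
\end{theorem}

We attach an invariant measure to any sequence of sets which is not
exponentially small, and then show that this measure is $\mu$.

\subsection{The limit measure}

\begin{lemma}\label{le:limit}
Assume \textup{(H2)}, and let $A_n\subset M_0$ be a sequence of Borel sets
which is not exponentially small. Then there are $n_i\to\infty$, Borel sets
$E_i\subset A_{n_i}$ with $\Leb(E_i)\ge e^{-n_i/i}$, and $\eta\in\M$ such that
\begin{equation}\label{eq:conv}
 \eta_i(\vfi):=\frac1{\Leb(E_i)}\int_{E_i}\frac1{n_i}S_{n_i}\vfi\,d\Leb
 \ \longrightarrow\ \eta(\vfi)
\end{equation}
for every Borel function $\vfi$ with logarithmic growth which is continuous
at $\eta$-almost every point.
\end{lemma}

\begin{proof}
Let $\delta_k$ be given by (H2) for $\epsilon=1/k$. For fixed $i$, the sets
\[
 A_n\setminus\bigcup_{k\le i}\{S_n\Delta_{\delta_k}>n/k\},\qquad n\ge1,
\]
are still not exponentially small. So for some $n=n_i\ge i$ this set has
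volume at least $e^{-n_i/i}$; call it $E_i$. The probability measures
$\eta_i$ defined in \eqref{eq:conv} satisfy
\begin{equation}\label{eq:ui}
 \eta_i(\Delta_{\delta_k})\le1/k\qquad\text{for all }i\ge k .
\end{equation}
These properties survive passing to a subsequence, so we may assume that
$\eta_i$ converges weakly$^*$ to a probability measure $\eta$ on $M$. Each
$\Delta_{\delta_k}:M\to[0,+\infty]$ is lower semicontinuous, so
$\eta(\Delta_{\delta_k})\le1/k$. Hence $\eta(\Delta)<\infty$ and
$\eta(\cS)=0$.

Let $|\vfi|\le K\Delta$ with $\vfi$ continuous $\eta$-almost everywhere, and
let $\vfi_k$ be $\vfi$ truncated at the levels $\pm K\log(1/\delta_k)$. It is
bounded and continuous $\eta$-almost everywhere, so
$\eta_i(\vfi_k)\to\eta(\vfi_k)$. Also
$|\vfi-\vfi_k|\le K\Delta_{\delta_k}$. Therefore
$\limsup_i|\eta_i(\vfi)-\eta(\vfi)|\le2K/k$ for all $k$, which is
\eqref{eq:conv}.

Finally, for continuous $u:M\to\RR$ we have
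$|\eta_i(u\circ f-u)|\le2\sup|u|/n_i$. Applying \eqref{eq:conv} to
$u\circ f-u$ shows that $\eta$ is invariant.
\end{proof}

\subsection{Entropy of the limit measure}

\begin{lemma}\label{le:entropy}
The measure $\eta$ of Lemma~\ref{le:limit} satisfies
$h_\eta(f)\ge\eta(\log J)$.
\end{lemma}

\begin{proof}
Take $\delta\in(0,\rho_0)$ with $\eta\{d=\delta\}=0$; this excludes only
countably many values. Take a finite Borel partition $\cQ$ of $M$ whose atoms
have diameter less than $\delta^a$ and $\eta$-null boundary. Fix $q\ge1$ and
let $\cR=\bigvee_{j=1}^qf^{-j}\cQ$. Writing $\cQ(y)$ and $\cR(y)$ for the
atoms containing $y$, define on $M\setminus\cS$
\[
 p(y)=\frac{\eta\big(\cQ(y)\cap\cR(y)\big)}{\eta\big(\cR(y)\big)}
 \qquad\text{and}\qquad
 g=p\cdot\chi_{\{d\ge\delta\}}+\delta\,d^{\,a},
\]
with $0/0=0$. All preimages of a point $x$ lie in the same atom of $\cR$.
Those with $d\ge\delta$ lie in different atoms of $\cQ$, by item 1 of
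Lemma~\ref{le:fiber}. Together with item 2 this gives
\[
 \sum_{f(y)=x}g(y)\le1+\delta\le e^\delta .
\]
By change of variables, every Borel function $u\ge0$ satisfies
\[
 \int(u\circ f)\,gJ\,d\Leb=\int u(x)\sum_{f(y)=x}g(y)\,d\Leb(x)
 \le e^\delta\int u\,d\Leb .
\]
By induction, $\int e^{S_n\log(gJ)}\,d\Leb\le e^{\delta n}$ for all $n$.
Since $\delta d^{\,a}\le g\le2$, the function $\log(gJ)$ has logarithmic
growth, so it is $\eta_i$-integrable by \eqref{eq:ui}. Jensen's inequality on
$E_i$ now gives
\begin{equation}\label{eq:jensen}
 \eta_i\big(\log(gJ)\big)
 \le\frac1{n_i}\log\frac{e^{\delta n_i}}{\Leb(E_i)}\le\delta+\frac1i .
\end{equation}

The orbit of $\eta$-almost every point avoids $\cS$ and the boundaries of the
atoms of $\cQ$, and $p$ is constant near such a point. So $\log(gJ)$ is
continuous $\eta$-almost everywhere, and \eqref{eq:conv} turns
\eqref{eq:jensen} into $\eta(\log J)\le\delta+\eta(-\log g)$.

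We have $g\ge p$ where $d\ge\delta$, and $g\ge d^{\,a+1}$ where $d<\delta$.
As $p\le1$, it follows that $-\log g\le-\log p+(a+1)\Delta_\delta$. By
definition $\eta(-\log p)=H_\eta(\cQ\mid\cR)$. Letting $q\to\infty$ and using
(E1), we get
\[
 \eta(\log J)\le\delta+h_\eta(f)+(a+1)\,\eta(\Delta_\delta).
\]
Since $\eta(\Delta)<\infty$, the last term tends to $0$ as $\delta\to0$.
\end{proof}

\subsection{Identifying the limit}

The remaining ingredient is proved in Section~\ref{sec:formula}.

\begin{proposition}\label{pr:unique}
Assume \textup{(H1)--(H3)}. If $\eta\in\M$ and $h_\eta(f)\ge\eta(\log J)$,
then $\eta=\mu$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:base}]
By Lemma~\ref{le:entropy} and Proposition~\ref{pr:unique}, the measure
produced by Lemma~\ref{le:limit} is always $\mu$. Taking $A_n=M_0$ shows that
$\mu(\Delta)<\infty$, so $\mu(\vfi)$ is finite.

Suppose that the sets $A_n=\{S_n\vfi>n(\mu(\vfi)+\omega)\}$ are not
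exponentially small. Then $\eta_i(\vfi)\ge\mu(\vfi)+\omega$ for all $i$,
because $E_i\subset A_{n_i}$. This contradicts $\eta_i(\vfi)\to\mu(\vfi)$.
The same argument applies to $-\vfi$.
\end{proof}

\section{Large deviations for the semiflow}\label{sec:flow}

Here we deduce Theorem~\ref{thm:main} from Theorem~\ref{thm:base}.

\subsection{The roof function}

Let $\delta$ be given by (H2) for $\epsilon=1$. For $n>\log(1/\delta)$ we have
$M_0\cap\{\Delta>n\}\subset\{S_n\Delta_\delta>n\}$. Since $r\le K\Delta$, the
volume of $\{r>t\}$ decays exponentially in $t$. In particular
$r\in L^2(\Leb)$.

By Theorem~\ref{thm:base} we have $0<\mu(r)<\infty$. The same theorem and the
Borel--Cantelli lemma give $S_nr/n\to\mu(r)$ Lebesgue almost everywhere. So
$\lambda$ and $\nu$ are well defined, and $\lambda$-almost every orbit exists
for all $t\ge0$. We consider only such orbits.

\subsection{Comparison with a single Birkhoff sum}

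Subtracting a constant from $\psi$ and rescaling $\psi$ and $\epsilon$, we may
assume that $\nu(\psi)=0$ and $|\psi|\le1$. The function
$\vfi(x)=\int_0^{r(x)}\psi(x,s)\,ds$ is continuous on $M\setminus\cS$, and
satisfies $|\vfi|\le r$ and $\mu(\vfi)=0$.

Fix $(x,s)\in M_r$ and let $F(u)=\int_0^u\psi(X^t(x,0))\,dt$. Then $F$ is
$1$-Lipschitz, $F(0)=0$, and $F(S_nr(x))=S_n\vfi(x)$. As $s<r(x)$, for
\emph{every} $n$ we have
\begin{equation}\label{eq:compare}
 \Big|\int_0^T\psi\big(X^t(x,s)\big)\,dt\Big|=|F(T+s)-F(s)|
 \le|S_n\vfi(x)|+|S_nr(x)-T|+2r(x).
\end{equation}
Choose $n=\lfloor T/\mu(r)\rfloor$ and $\omega=\epsilon\mu(r)/5$, and set
\[
 D_n=\{|S_n\vfi|>\omega n\}\cup\{|S_nr-n\mu(r)|>\omega n\}\cup\{r>\omega n\}.
\]
These sets are exponentially small, by Theorem~\ref{thm:base} and the tail
bound for $r$. If $x\notin D_n$, the right side of \eqref{eq:compare} is at
most $4\omega n+\mu(r)\le\frac45\epsilon T+\mu(r)$, which is at most
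$\epsilon T$ for large $T$. So the deviation set of Theorem~\ref{thm:main}
lies over $D_n$, and its $\lambda$-measure is at most
\[
 \frac1{\Leb(r)}\int_{D_n}r\,d\Leb
 \le\frac{\|r\|_{L^2(\Leb)}}{\Leb(r)}\,\Leb(D_n)^{1/2}.
\]
Since $n/T\to1/\mu(r)>0$, this proves Theorem~\ref{thm:main}.\qed

\section{The Entropy Formula for the limit measure}\label{sec:formula}

It remains to prove Proposition~\ref{pr:unique}. It follows from two lemmas.

\begin{lemma}\label{le:finite}
Every $\eta\in\M$ has finite entropy.
\end{lemma}

\begin{lemma}\label{le:periodic}
Under \textup{(H1)} and \textup{(H2)} there is a periodic orbit in
$M\setminus\cS$ whose invariant probability measure $\pi$ satisfies
$\pi(\log J)>0$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{pr:unique}]
By Lemma~\ref{le:finite} and (E3), the function
$P(\zeta)=h_\zeta(f)-\zeta(\log J)$ is finite and affine on $\M$. The measure
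$\pi$ belongs to $\M$ and has zero entropy, so $P(\pi)<0\le P(\eta)$. Hence
$P((1-t)\eta+t\pi)=0$ for some $t\in[0,1)$. By (H3) we get
$(1-t)\eta+t\pi=\mu$. Since $\mu$ has no atoms, $t=0$.
\end{proof}

\subsection{Finiteness of entropy}

\begin{proof}[Proof of Lemma~\ref{le:finite}]
For $\rho\in(0,1)$ take a maximal $\rho$-separated subset of $M$, and call its
points centers. Assigning each point of $M$ to a nearest center gives a finite
Borel partition $\cQ_\rho$ whose atoms lie within distance $\rho$ of their
centers. The constants $C_1,C_2$ below depend only on $M$.

Let $Q\in\cQ_\rho$ and $x\in Q\setminus\cS$. With $C_1=2+4\diam M$ we have
\[
 f(Q\setminus\cS)\subset\overline B\big(f(x),\,C_1\rho\,d(x)^{-b}\big).
\]
If $d(x)\ge4\rho$, this follows from \eqref{eq:b}. If $d(x)<4\rho$, the ball
is all of $M$.

Let $N(Q)$ be the number of atoms meeting $f(Q\setminus\cS)$. The balls of
radius $\rho/2$ around their centers are disjoint and lie in
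$B\big(f(x),(C_1+2)\rho\,d(x)^{-b}\big)$. So \eqref{eq:vol} gives
$N(Q)\le C_2\,d(x)^{-mb}$ for every $x\in Q\setminus\cS$. By (E1),
\[
 h_\eta(f,\cQ_\rho)\le H_\eta(f^{-1}\cQ_\rho\mid\cQ_\rho)
 \le\sum_{\eta(Q)>0}\eta(Q)\log N(Q)\le\log C_2+mb\,\eta(\Delta).
\]
This bound does not depend on $\rho$, and (E2) completes the proof.
\end{proof}

\subsection{A repelling periodic orbit}

\begin{proof}[Proof of Lemma~\ref{le:periodic}]
Let $\delta$ be given by (H2) for $\epsilon=c/(8b+8)$, and define on
$M\setminus\cS$
\[
 L(y)=\begin{cases}
 e^{c/4}\,\|Df(y)^{-1}\|&\text{if }d(y)\ge\delta,\\
 d(y)^{-b-2}&\text{if }d(y)<\delta.
 \end{cases}
\]
By \eqref{eq:b} we have $\|Df^{-1}\|\ge\|Df\|^{-1}\ge d^{\,b}$, and so
\[
 \log L\le\log\|Df^{-1}\|+c/4+(2b+2)\Delta_\delta .
\]
By (H1), (H2) and the Borel--Cantelli lemma,
$\limsup_n\frac1nS_n\log L(x)\le-c/2$ for almost every $x\in M_0$. Fix one
such $x$, and put $x_j=f^j(x)$ and $\Lambda_n=\prod_{j<n}L(x_j)$. Then
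$\Lambda_n\to0$.

By uniform continuity of $\log\|Df^{-1}\|$ on $\{d\ge\delta/2\}$, there is
$\rho\in(0,\delta/2]$ such that $\|Df^{-1}\|\le L(y)$ on
$\overline B(y,\rho)$ whenever $d(y)\ge\delta$. We claim:
\begin{itemize}
\item[$(*)$] if $y\notin\cS$, $0<s\le\rho$ and $L(y)s\le\rho$, then there is
an $L(y)$-Lipschitz inverse branch at $y$ of radius $s$.
\end{itemize}
For $d(y)\ge\delta$ this is the first assertion of Lemma~\ref{le:branch}. For
$d(y)<\delta$ it follows from the second, because then $s\le d(y)^{b+2}$.

Since $\Lambda_n\to0$, infinitely many times $n$ satisfy
$\Lambda_n=\min_{j\le n}\Lambda_j$. By compactness of $M$ we can choose two of
them, $k<n$, with
\[
 \dist(x_k,x_n)\le\rho/4\qquad\text{and}\qquad\Lambda_n\le\Lambda_k/2 .
\]
For $k\le j\le n$ put $s_j=\rho\Lambda_n/\Lambda_j\le\rho$. Then $s_n=\rho$
and $s_j=L(x_j)s_{j+1}$ for $j<n$. So $(*)$ provides $L(x_j)$-Lipschitz
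inverse branches
\[
 G_j:B(x_{j+1},s_{j+1})\to B(x_j,s_j),\qquad k\le j<n .
\]
The composition $G=G_k\circ\dots\circ G_{n-1}$ is defined on $B(x_n,\rho)$,
sends $x_n$ to $x_k$, and has Lipschitz constant at most
$\Lambda_n/\Lambda_k\le1/2$. It therefore maps $\overline B(x_n,\rho/2)$ into
itself and has a fixed point $z$.

The orbit of $z$ avoids $\cS$ and $f^{n-k}(z)=z$. Since $\|DG(z)\|\le1/2$, we
have $|\det Df^{n-k}(z)|\ge2^m$. Hence $\pi(\log J)>0$ for the invariant
probability measure $\pi$ on this orbit.
\end{proof}

\end{document}
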